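\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\St}{\mathcal S}

\begin{document}
\title{Bures geometry and states of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how well the Bures metric on the $n\times n$ density matrices can be reproduced by states of rank at most $k$. The target ${\mathsf C}^*$-algebra is arbitrary, classical degrees of freedom are not counted, and the map may be nonlinear. The least distortion $c(n,k)$ is shown to satisfy
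\[
2-C(k/n)^\alpha\le c(n,k)^2\le 2-k/(24n)
\]
with absolute constants $C,\alpha>0$. Classical probability distributions achieve $\sqrt2$. Hence rank $k$ keeps an advantage over classical models exactly when $k$ is proportional to $n$. For a ${\mathsf C}^*$-algebra that is not subhomogeneous, the least distortion of its state space into pure states, or into states of any bounded rank, is $\sqrt2$. The lower bound comes from a Poincar\'e inequality on Grassmann manifolds, which is proved by estimating Uhlmann's holonomy.
\end{abstract}
\maketitle
\tableofcontents

\section{Basic settings}

\subsection{The problem}
Let $M$ be a unital ${\mathsf C}^*$-algebra with state space $\St(M)$. The Bures distance $d_B(\nu,\varrho)$ of two positive linear forms is the infimum of $\|\varphi-\psi\|$ over all vectors $\varphi,\psi$ that implement them in a common representation \cite{Bu,U76}. Alberti \cite{A20} developed the resulting geometry for general $M$, in order to connect it with the well understood geometry of density matrices. We study the quantitative side of this connection: how closely can the Bures geometry of a large algebra be modelled by that of small matrices?

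For two density matrices there is nothing to lose. Their distance is realized by two pure states \cite{U76}, and also by two probability distributions \cite{FC}. For all states at once, one has the implementing vectors $\xi_\nu$ in the natural positive cone, which satisfy \cite{AY,Ra}
\begin{equation}\label{cone}
d_B(\nu,\varrho)\le\|\xi_\nu-\xi_\varrho\|\le\sqrt2\,d_B(\nu,\varrho).
\end{equation}
So Hilbert space, and with it the state space of a commutative algebra, models $\St(M)$ up to a factor $\sqrt2$. For Hilbert space targets this factor is optimal already for $2\times2$ matrices \cite{CIM,BDMQV}. That lower bound says nothing about a target containing even one qubit, since such a target is itself not Hilbertian. The question is how much noncommutativity is needed to do better than $\sqrt2$.

\begin{definition}
A positive linear form $\nu$ on $M$, with support $s(\nu)\in M^{**}$, has \emph{rank at most $k$} if all irreducible representations of $s(\nu)M^{**}s(\nu)$ have dimension at most $k$.
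\end{definition}

Pure states and states of commutative algebras have rank one. A density operator has its usual rank. A field of density operators over a classical parameter space has the essential supremum of the ranks of its values. If $M$ is \emph{subhomogeneous}, that is, if the dimensions of its irreducible representations are bounded by some $k$, then all its states have rank at most $k$.

\begin{definition}
A map $f$ from a set $\mathcal X$ of states to positive linear forms has \emph{distortion at most $D$} if for some $r>0$
\[
r\,d_B(\nu,\varrho)\le d_B(f(\nu),f(\varrho))\le D\,r\,d_B(\nu,\varrho)\qquad(\nu,\varrho\in\mathcal X).
\]
Let $c(\mathcal X,k)$ be the infimum of the distortions of all maps from $\mathcal X$ to the states of rank at most $k$ of any ${\mathsf C}^*$-algebra. Put $c(n,k)=c(\St(M_n),k)$.
\end{definition}

The closest earlier lower bounds concern Schatten norms and limit the total dimension of the target. Harrow, Montanaro and Short \cite{HMS} treat maps given by quantum channels, and ask what several copies of the state or additional classical information can achieve. Nonlinear maps for the trace norm are treated in \cite{NPS,RV}. Here the total dimension is unrestricted and only the rank is limited.

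\subsection{Conventions}
The letter $N$ denotes a finite direct sum of complex matrix algebras, with the usual trace $\tr$, hermitian part $N_{\mathsf h}$ and positive cone $N_+$. Positive forms are identified with their densities, $\varrho(X)=\tr\varrho X$. The rank of an element of $N$ is the largest of the ranks of its blocks. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\langle\varphi,\psi\rangle=\tr\psi^*\varphi$. For $X\in N_{\mathsf h}$ put
\[
|X|_\varrho=\varrho(X^2)^{1/2}.
\]
If $\varrho(t)$ is a $C^1$-curve of invertible elements of $N_+$, its \emph{logarithmic derivative} is the unique $L\in N_{\mathsf h}$ with $\varrho'=L\varrho+\varrho L$. The number $|L|_\varrho$ is the Bures speed of the curve. The letter $C$ denotes absolute constants, which may change from line to line.

\subsection{An outline of the main results}
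\begin{theorem}\label{main}
There are absolute constants $C,\alpha>0$ such that, for $n\ge2$ and $1\le k\le n$,
\begin{equation}\label{bounds}
2-C\Bigl(\frac kn\Bigr)^{\alpha}\le c(n,k)^2\le 2-\frac{k}{24\,n}.
\end{equation}
The lower bound holds already for a finite set of real density matrices, and also for maps into positive forms that are not normalized.
\end{theorem}

Thus $c(n,k)\to\sqrt2$ if and only if $k/n\to0$. Distortion $\sqrt2-\varepsilon$ requires $k\ge(\varepsilon/C)^{1/\alpha}n$, whereas $\sqrt2+\varepsilon$ is available with no quantum degrees of freedom at all. For infinite-dimensional algebras the answer is exact.

\begin{corollary}\label{exact}
If $M$ is not subhomogeneous, then $c(\St(M),k)=\sqrt2$ for every $k$. If $M$ is moreover a von Neumann algebra, the same holds for its normal state space.
\end{corollary}

\begin{corollary}\label{zeroone}
For a unital ${\mathsf C}^*$-algebra $M$ the following are equivalent.
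\begin{enumerate}
\item $M$ is not subhomogeneous.
\item Every $\St(M_n)$ embeds isometrically in $\St(M)$.
\item For some $D<\sqrt2$, every finite set of density matrices embeds in $\St(M)$ with distortion at most $D$.
\end{enumerate}
\end{corollary}

The lower bound is tested on the projections of rank $d$ in $\mathbb R^{2d}$. For each $s\le d$ they contain loops of period $\pi$ that rotate an $s$-dimensional subspace out of the range and back. Such a loop has squared speed $s$, and its opposite points have squared distance $2s$. For a loop of period $\pi$ in Hilbert space, the mean squared distance of opposite points is at most the mean squared speed. The extra factor $2$ is caused by the holonomy of the loop. A map of distortion below $\sqrt2$ must therefore create holonomy on loops of every size $s$.

Section \ref{loops} bounds the holonomy of a loop in terms of a splitting of its logarithmic derivative. Section \ref{grass} shows that, for a map of rank $k$, a good splitting exists for some $s$ between $k$ and $d$. Section \ref{upper} proves the upper bound by an explicit construction.

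\section{Bures distance and forms of bounded rank}

\subsection{Some basic estimates}
\begin{lemma}\label{basic}
Let $\varrho=\varphi\varphi^*$ and $\sigma=\psi\psi^*$ with $\varphi,\psi\in N$.
\begin{enumerate}
\item $d_B(\varrho,\sigma)=\min\|\varphi-\psi z\|_2$ over unitary $z\in N$. In particular
\[
d_B(g\varrho g^*,g\sigma g^*)\le\|g\|\,d_B(\varrho,\sigma),\qquad d_B(\varrho,A\varrho A)=\|(A-1)\varphi\|_2
\]
for $g\in N$ and $A\in N_+$.
\item $d_B(\varrho,\sigma)^2\le\|\varrho-\sigma\|_1$.
\item $d_B(\int\varrho_\omega,\int\sigma_\omega)^2\le\int d_B(\varrho_\omega,\sigma_\omega)^2$ for integrable families in $N_+$.
\item For $A\in N$ and $H\in N_{\mathsf h}$,
\begin{gather*}
|\varrho(A^*A)^{1/2}-\sigma(A^*A)^{1/2}|\le\|A\|\,d_B(\varrho,\sigma),\\
|\varrho(H)-\sigma(H)|\le d_B(\varrho,\sigma)\,(|H|_\varrho+|H|_\sigma).
\end{gather*}
\item $\|\varphi^*Y\varphi\|_1\le\frac12\|Y\varrho+\varrho Y\|_1$ for $Y\in N_{\mathsf h}$.
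\end{enumerate}
\end{lemma}

\begin{proof}
The formula in (1) is Uhlmann's \cite{U76}. For $A\ge0$ the choice $z=1$ is optimal, because $\varphi^*A\varphi\ge0$. Item (2) is the Powers--St\o rmer inequality, valid on every ${\mathsf C}^*$-algebra \cite[Section 2.1]{A20}. Item (3) is the joint concavity of the fidelity. For (4), choose $\varphi,\psi$ at minimal distance, and use $\varrho(A^*A)=\|A\varphi\|_2^2$ and
\[
\varrho(H)-\sigma(H)=\langle H\varphi,\varphi-\psi\rangle+\langle\varphi-\psi,H\psi\rangle.
\]
Item (5) is the arithmetic-geometric mean inequality $2\|\varrho^{1/2}Y\varrho^{1/2}\|_1\le\|Y\varrho+\varrho Y\|_1$ of \cite{BD}.
\end{proof}

We also use that the squared Bures distance of two normal forms on $L^\infty(\Omega,M_j)$ is the integral over $\Omega$ of the squared distances of their densities.

\subsection{Passing to finite dimensions}
\begin{lemma}\label{finite}
Let $\nu_1,\dots,\nu_l$ be positive forms of rank at most $k$ on $M$, and let $\varepsilon>0$. There are $N$ and $\varrho_1,\dots,\varrho_l\in N_+$ of rank at most $k$ with $|d_B(\varrho_i,\varrho_j)-d_B(\nu_i,\nu_j)|\le\varepsilon$ for all $i,j$.
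\end{lemma}

\begin{proof}
The distances can be computed in $eM^{**}e$, where $e$ is the join of the supports \cite[Section 2.1]{A20}. Each support is a sum of at most $k$ abelian projections. By Kaplansky's relation $p\vee q-q\sim p-p\wedge q$, the projection $e$ is a finite sum of abelian projections. Hence $eM^{**}e$ is a finite direct sum of algebras $L^\infty(\Omega_j,M_j)$.

The densities of the $\nu_i$ have rank at most $k$ almost everywhere. Approximate them in $L^1$ by simple functions, subordinate to one finite family of disjoint sets of finite measure, whose values are positive of rank at most $k$. These functions define elements of an algebra $N$ with the same mutual distances. Lemma \ref{basic}(2) controls the error.
\end{proof}

\section{The Bures distance along a closed curve}\label{loops}

\subsection{Splitting the logarithmic derivative}
Let $\varrho:\mathbb R\to N_+$ be a $C^1$-curve of period $\pi$ with invertible values and logarithmic derivative $L$. Write $\Av$ for the average over a period. For a periodic hermitian function $X$ put $\|X\|_*^2=\Av|X|_\varrho^2$. Suppose that
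\begin{equation}\label{split}
L=Y+B+\sum_{m\ge1}\ell_m,\qquad\|\ell_m(\theta)\|\le2^{-m}/20,
\end{equation}
where all terms are continuous, hermitian and of period $\pi$. Put
\begin{equation}\label{data}
y=\|Y\|_*,\qquad\tau=\Av\|Y\varrho+\varrho Y\|_1,\qquad\beta=\|B\|_*+\sum_{m\ge1}2^{-m}\|\ell_m\|_*.
\end{equation}
In the application, the $\ell_m$ carry most of the speed but are small operators. The term $Y$ is a large operator that moves little mass, and $B$ is an error.

\begin{theorem}\label{loop}
In this situation
\[
\Av\,d_B\bigl(\varrho(\theta),\varrho(\theta+\tfrac\pi2)\bigr)^2\le\|L-Y\|_*^2+\tfrac14y^2+C(\beta^2+\tau).
\]
\end{theorem}

For the proof fix $\eta\in(0,1]$, to be chosen at the end, and put $w^2=y^2+\eta^{-2}(\beta^2+\tau)$. Then
\begin{equation}\label{sizes}
y\le w,\qquad\beta\le\eta w,\qquad\tau\le\eta^2w^2 .
\end{equation}
The constants $C$ in the rest of this section do not depend on $\eta$ until it is chosen.

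\subsection{Parallel transport}
Let $\psi$ solve $\psi'=L\psi$ with $\psi(0)=\varrho(0)^{1/2}$. This is Uhlmann's parallel transport \cite{U86}; see \cite{A92} for the operator algebraic setting. Uniqueness for linear differential equations gives $\psi\psi^*=\varrho$ and
\[
\psi(\theta+\pi)=\psi(\theta)u
\]
for a fixed unitary $u\in N$, the \emph{holonomy}.

\begin{lemma}\label{transport}
For $|\theta-\theta_0|\le\pi$ one has $\psi(\theta)=(1+H)\psi(\theta_0)+e$, where $H$ is hermitian and continuous in $\theta$, $\|H\|\le\frac12$, and $\|e\|_2\le C\eta^{1/4}w$.
\end{lemma}

\begin{proof}
By symmetry assume $\theta\ge\theta_0$. All integrals run from $\theta_0$ to $\theta$. Put $\psi_0=\psi(\theta_0)$ and $\varrho_0=\varrho(\theta_0)$. For $m\ge0$ let $g_m$ solve
\[
g_m'=\Bigl(\sum_{j>m}\ell_j\Bigr)g_m,\qquad g_m(\theta_0)=1,
\]
and write $g=g_0$. By \eqref{split}, $\|g_m^{\pm1}\|\le e^{\pi/20}<1.2$ and $\|g_m-1\|\le2^{-m}$.

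\emph{Step 1: the form $g\varrho_0g^*$ is close to $\varrho$.} The curve $\tilde\psi=g^{-1}\psi$ satisfies $\tilde\psi'=g^{-1}(Y+B)\psi$. Put $\varphi=\psi_0+\int g^{-1}B\psi$. Then $\|\varphi-\psi_0\|_2\le C\beta$ and $\|\tilde\psi-\varphi\|_2\le Cy$. Moreover
\[
(\tilde\psi\tilde\psi^*-\varphi\varphi^*)'=g^{-1}(Y\varrho+\varrho Y)(g^{-1})^*+Q+Q^*,\qquad Q=g^{-1}B\psi(\tilde\psi-\varphi)^*.
\]
Hence $\|\tilde\psi\tilde\psi^*-\varphi\varphi^*\|_1\le C(\tau+\beta y)$. Lemma \ref{basic}(1),(2) and \eqref{sizes} give
\begin{equation}\label{step1}
d_B(\varrho,g\varrho_0g^*)\le C\bigl(\beta+(\tau+\beta y)^{1/2}\bigr)\le C\eta^{1/2}w .
\end{equation}

\emph{Step 2: the vector $\xi=g\psi_0$ is close to $\psi$.} The difference $r=\psi-\xi$ satisfies $r'=(\sum\ell_m)r+(Y+B)\psi$. By \eqref{step1}, at each $\theta$ there is a unitary $z$ with $\|\psi z-\xi\|_2\le C\eta^{1/2}w$. Writing $r=\psi(1-z)+(\psi z-\xi)$ and using Lemma \ref{basic}(5), we get
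\[
|\langle Y\psi,r\rangle|\le\|Y\varrho+\varrho Y\|_1+C\eta^{1/2}w\,|Y|_\varrho .
\]
Therefore
\[
(\|r\|_2^2)'\le2\|r\|_2^2+|B|_\varrho^2+2\|Y\varrho+\varrho Y\|_1+C\eta^{1/2}w\,|Y|_\varrho .
\]
Gronwall's inequality and \eqref{sizes} yield $\|r\|_2\le C\eta^{1/4}w$.

\emph{Step 3: $g-1$ can be replaced by a hermitian operator.} Put $b_j=\int\|\ell_j\xi\|_2$. Step 2 gives
\[
b_j\le\pi\|\ell_j\|_*+C2^{-j}\eta^{1/4}w .
\]
Since $(\xi-g_m\psi_0)'=(\sum_{j>m}\ell_j)(\xi-g_m\psi_0)+\sum_{j\le m}\ell_j\xi$, we have $\|\xi-g_m\psi_0\|_2\le C\sum_{j\le m}b_j$ on $[\theta_0,\theta]$. Now integrate the identity
\[
\ell_m\xi=g_m^*\ell_mg_m\psi_0+(1-g_m^*)\ell_m\xi+g_m^*\ell_m(\xi-g_m\psi_0)
\]
and sum over $m\ge1$. With $H=\sum_m\int g_m^*\ell_mg_m$ the result is
\[
\|\xi-\psi_0-H\psi_0\|_2\le C\sum_m2^{-m}\sum_{j\le m}b_j\le C\sum_j2^{-j}b_j\le C\eta^{1/4}w .
\]
The operator $H$ is hermitian and $\|H\|\le1.44\,\pi/20<\frac12$. Together with Step 2 this proves the lemma.
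\end{proof}

\subsection{The distance of opposite points}
\begin{proof}[Proof of Theorem \ref{loop}]
Let $\omega=C\eta^{1/4}w$ be the bound of Lemma \ref{transport}. Apply that lemma with $\theta=\theta_0+\pi$. The vector $\psi(\theta_0)u$ implements $\varrho(\theta_0)$, and $1+H\ge0$. So Lemma \ref{basic}(1) gives
\[
\|H\psi(\theta_0)\|_2\le\|(1+H)\psi(\theta_0)-\psi(\theta_0)u\|_2\le\omega ,
\]
and hence $\|\psi(\theta_0)(u-1)\|_2\le2\omega$. Write $u=e^{i\pi K}$ with $K$ hermitian and $\|K\|\le1$. Since $|e^{i\pi t}-1|\ge2|t|$ for $|t|\le1$,
\begin{equation}\label{hol}
\|\psi(\theta)K\|_2\le\omega\quad\text{for all }\theta .
\end{equation}

The curve $\chi(\theta)=\psi(\theta)e^{-i\theta K}$ implements $\varrho$, has period $\pi$, and satisfies $\chi'=L\chi-i\chi K$. For hermitian $X$ one has $\re\langle X\chi,i\chi K\rangle=0$. Thus
\begin{equation}\label{pyth}
\|\chi'-Y\chi\|_2^2=|L-Y|_\varrho^2+\|\chi K\|_2^2\le|L-Y|_\varrho^2+\omega^2 .
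\end{equation}
Expand $\chi=\sum_j\chi_je^{2ij\theta}$. The average to be estimated is at most
\[
\Phi=\Av\|\chi(\theta+\tfrac\pi2)-\chi(\theta)\|_2^2=4\sum_{j\text{ odd}}\|\chi_j\|_2^2 .
\]
Consider
\[
\zeta(\theta)=\int_0^{\pi/2}\bigl(\chi(\theta+t)-\chi(\theta-t)\bigr)\,dt=\sum_{j\text{ odd}}\frac{2i}{j}\,\chi_je^{2ij\theta}.
\]
Then $\Av\langle\chi',\zeta\rangle=\Phi$ and $\Av\|\zeta\|_2^2\le\Phi$. Consequently
\begin{equation}\label{wirt}
\Phi\le\Av\bigl(2\re\langle\chi',\zeta\rangle-\|\zeta\|_2^2\bigr)\le\Av\|\chi'-Y\chi\|_2^2+2\Av\re\langle Y\chi,\zeta\rangle .
\end{equation}

By \eqref{hol}, Lemma \ref{transport} also holds for $\chi$, with error at most $(1+\pi)\omega$. So $\zeta=\tilde H\chi+\tilde e$ with $\tilde H$ hermitian, $\|\tilde H\|\le\pi/2$ and $\|\tilde e\|_2\le C\omega$. Since $2\re\langle Y\chi,\tilde H\chi\rangle=\tr\tilde H(Y\varrho+\varrho Y)$, the last term of \eqref{wirt} is at most $C(\tau+\omega y)$. With \eqref{pyth} and \eqref{sizes} we obtain
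\[
\Phi\le\|L-Y\|_*^2+C\eta^{1/4}w^2 .
\]
Choose $\eta$ so that $C\eta^{1/4}\le\frac14$.
\end{proof}

\section{Maps from a Grassmann manifold}\label{grass}

\subsection{Closed geodesics and tangent maps}
Let $\G$ be the manifold of real $2d\times2d$ orthogonal projections of rank $d$, with its invariant probability measure. As positive matrices, its points have a Bures distance. The tangent space at $p$ is
\[
T_p=\{v\in M_{2d}(\mathbb R):v=(1-p)vp\}\cong\mathbb R^{d\times d},
\]
with the norm $\|v\|_2$. For $v\in T_p$ put
\[
X=v-v^T,\qquad p_\theta=e^{\theta X}pe^{-\theta X},\qquad v_\theta=e^{\theta X}ve^{-\theta X}.
\]
The curve $p_\theta$ has velocity $v_\theta$.

If $v$ is a partial isometry of rank $s$, then $(p_\theta,v_\theta)$ has period $\pi$, and $p_{\pi/2}$ equals $p^v:=p-v^Tv+vv^T$. This projection commutes with $p$, so
\begin{equation}\label{far}
d_B(p,p^v)^2=2s .
\end{equation}
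The pairs $(p,v)$ with $v$ of this kind form a homogeneous space of $O(2d)$. A \emph{random pair of rank $s$} is one with the invariant distribution. The flow $(p,v)\mapsto(p_\theta,v_\theta)$ commutes with $O(2d)$ and hence preserves this distribution.

Let $\varrho:\G\to N_+$ be $C^1$ with invertible values. For a linear map $Z:T_p\to N_{\mathsf h}$ let $V(Z)$ be the mean of $Z(\xi)^2$ over the unit sphere of $T_p$. Put
\[
[Z]^2=\varrho(p)\bigl(V(Z)\bigr),\qquad\|Z\|_\infty^2=\|V(Z)\| .
\]
Both are norms, and the first comes from a real scalar product $(\cdot,\cdot)$. The group $O(d)\times O(d)$ acts irreducibly on $T_p$. So, for a random pair of rank $s$ and given $p$,
\begin{equation}\label{iso}
\E_v\,Z(v)^2=s\,V(Z),\qquad\E_v|Z(v)|_{\varrho(p)}^2=s\,[Z]^2 .
\end{equation}
The logarithmic derivatives of $\varrho$ at $p$ form a linear map $L_p:T_p\to N_{\mathsf h}$. The \emph{energy} of $\varrho$ is $\mathcal E=\E_p[L_p]^2$.

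\subsection{A Poincar\'e inequality}
\begin{theorem}\label{poinc}
There is an absolute constant $\alpha\in(0,\frac14]$ with the following property. Let $1\le k\le d$ and $\delta=2(k/d)^\alpha\le1$. Suppose that for each $p$ there is a projection $q\in N$ of rank at most $k$ with $\varrho(p)(1-q)\le\vartheta$. Then for some $s\in\{k,\dots,d\}$ a random pair of rank $s$ satisfies
\[
\E\,d_B\bigl(\varrho(p),\varrho(p^v)\bigr)^2\le(1+\delta)\,s\,\mathcal E+C\vartheta .
\]
\end{theorem}

\begin{proof}
We may assume $\mathcal E>0$. We may also take for $q$ a projection onto eigenvectors for the $k$ largest eigenvalues in each block of $\varrho(p)$, or the whole block if it is smaller. Then $q$ commutes with $\varrho(p)$. The constants $C$ below do not depend on $\alpha\le\frac14$.

\emph{Step 1: the choice of $s$.} For $\lambda>0$ let $L^\lambda=L_p^\lambda$ be the $[\,\cdot\,]$-nearest point to $L=L_p$ in the convex set $\{\|Z\|_\infty\le\lambda\}$. It depends continuously on $p$. For every $Z$ in this set,
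\begin{equation}\label{proj}
(L-L^\lambda,Z)\le(L-L^\lambda,L^\lambda),\qquad[L^\lambda-Z]^2\le[L-Z]^2-[L-L^\lambda]^2 .
\end{equation}
Put $S(\lambda)=\E_p[L-L^\lambda]^2$. This is a nonincreasing function with values in $[0,\mathcal E]$.

Choose an integer $j\ge0$ that maximizes $16^{-\alpha j}\bigl(S(4^{-j}k^{-1/2})+\delta\mathcal E\bigr)$, and put
\[
\lambda=4^{-j}k^{-1/2},\qquad s=\lambda^{-2}=16^jk,\qquad W=S(\lambda)+\delta\mathcal E .
\]
Comparison with the index $0$ gives $16^{\alpha j}\le(1+\delta)/\delta\le(d/k)^\alpha$. Hence $k\le s\le d$. Comparison with the index $j+m$ gives
\begin{equation}\label{slow}
S(4^{-m}\lambda)-S(\lambda)\le(16^{\alpha m}-1)W\le3\alpha m2^mW\qquad(m\ge1).
\end{equation}

\emph{Step 2: the splitting.} Put $Y=L-L^\lambda$ and $Z_m=L^{4^{1-m}\lambda}-L^{4^{-m}\lambda}$. Then $L=Y+\sum_{m\ge1}Z_m$. By \eqref{proj} and \eqref{slow},
\begin{equation}\label{Zm}
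\|Z_m\|_\infty\le5\cdot4^{-m}s^{-1/2},\qquad\E_p[Z_m]^2\le3\alpha m2^mW .
\end{equation}
For a pair $(p,v)$ of rank $s$, let $\ell_m(p,v)$ be the $|\cdot|_{\varrho(p)}$-nearest point to $Z_m(v)$ among the hermitian elements of norm at most $2^{-m}/20$. Put
\[
B(p,v)=\sum_m\bigl(Z_m(v)-\ell_m(p,v)\bigr).
\]
Only boundedly many terms are nonzero, because $\|Z_m(v)\|\le d\sqrt s\,\|Z_m\|_\infty$. All these functions of $(p,v)$ are continuous. Along $(p_\theta,v_\theta)$ they give a splitting \eqref{split} for the loop $\varrho(p_\theta)$. Let $y,\tau,\beta$ be its data \eqref{data}.

Apply Theorem \ref{loop} and take expectations. Since the flow preserves the distribution of $(p,v)$, \eqref{iso} gives
\begin{equation}\label{averaged}
\E\,d_B\bigl(\varrho(p),\varrho(p^v)\bigr)^2\le s\,\E_p[L^\lambda]^2+\tfrac14sS(\lambda)+C\,\E(\beta^2+\tau).
\end{equation}
Also $\E_p[L^\lambda]^2\le\mathcal E-S(\lambda)$, by \eqref{proj} with $Z=0$.

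\emph{Step 3: the term $\beta$.} This is where the rank is used. Since $s\ge k$, Lemma \ref{trunc} of the appendix and \eqref{Zm} give
\[
\E|Z_m(v)-\ell_m|_\varrho^2\le C4^{-m}\bigl(s\,\E_p[Z_m]^2+\vartheta\bigr).
\]
Moreover $|\ell_m|_\varrho\le|Z_m(v)|_\varrho$. Minkowski's inequality and \eqref{Zm} yield
\[
(\E\beta^2)^{1/2}\le C\sum_m2^{-m}(\alpha m2^msW+\vartheta)^{1/2}\le C(\alpha sW+\vartheta)^{1/2}.
\]

\emph{Step 4: the term $\tau$.} Fix $p$, and let $U(v)$ be the sign of the hermitian element $Y(v)\varrho+\varrho Y(v)$. Let $H(v)$ be the orthogonal projection of $U(v)$, entry by entry, onto the linear functions of the random variable $v$. Bessel's inequality, applied to $U(v)x$ for each vector $x$, gives $\E_vH(v)^2\le\E_vU(v)^2\le1$. So $\|H\|_\infty\le s^{-1/2}=\lambda$, and by \eqref{iso} and \eqref{proj}
\[
\E_v\|Y(v)\varrho+\varrho Y(v)\|_1=2\,\E_v\re\varrho\bigl(Y(v)U(v)\bigr)=2s\,(Y,H)\le2s\,(Y,L^\lambda).
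\]
Taking $Z=4L^{\lambda/4}$ in \eqref{proj} shows that $(Y,L^\lambda)\le\frac43(Y,Z_1)$. Hence
\[
\E\tau\le Cs\bigl(S(\lambda)\,\E_p[Z_1]^2\bigr)^{1/2}\le C\sqrt\alpha\,sW .
\]

Altogether the right side of \eqref{averaged} is at most
\[
s\Bigl(\mathcal E-\tfrac34S(\lambda)+C\sqrt\alpha\,\bigl(S(\lambda)+\delta\mathcal E\bigr)\Bigr)+C\vartheta .
\]
Fix $\alpha$ so small that $C\sqrt\alpha\le\frac34$.
\end{proof}

\subsection{From finite sets to smooth maps}
Smoothing a map defined on a fine net is an idea that goes back to Bourgain \cite{Bo}. Here the estimates must be independent of the target and of the total mass of the forms.

\begin{theorem}\label{lower}
Let $k,d,\delta$ be as in Theorem \ref{poinc}. There is a finite set $\mathcal X\subset\G$ such that every map from $\mathcal X$ to the positive forms of rank at most $k$ on a ${\mathsf C}^*$-algebra has distortion $D$ with $D^2\ge2-2\delta$.
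\end{theorem}

\begin{proof}
Let $\varepsilon\in(0,1/16)$. Choose a kernel $\kappa(p,p')=c\exp(b\tr pp')$ with $b$ so large, and $c$ such, that
\[
\int_\G\kappa(p,p')\,dp'=1,\qquad\int_\G\kappa(p,p')\,d_B(p,p')^2\,dp'\le\varepsilon^2 .
\]
There is $\Lambda$ such that, for all unit vectors $v\in T_p$, the first two derivatives of $t\mapsto\kappa(p_t,p')$ are bounded in modulus by $\Lambda\kappa(p_t,p')$. Let $\mathcal X$ be a finite $\eta$-net of $\G$ for $d_B$. The number $\eta\le\varepsilon$ will depend only on $d$ and $\varepsilon$.

By Lemma \ref{finite} and rescaling, it suffices to consider maps $f:\mathcal X\to N_+$ with values of rank at most $k$ and with
\[
d_B(p,p')\le d_B(f(p),f(p'))\le D\,d_B(p,p'),\qquad1\le D\le2 .
\]
Extend $f$ to a Borel step function on $\G$ by taking the value at a nearest point of $\mathcal X$. Put $\varrho_0(p)=\int\kappa(p,p')f(p')\,dp'$. Lemma \ref{basic}(3) gives
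\[
d_B(\varrho_0(p),f(p))\le D(\varepsilon+2\eta)\le6\varepsilon .
\]

We bound the derivative of $\varrho_0$. Let $v\in T_p$ be a unit vector, $X=v-v^T$ and $h>0$. By Lemma \ref{basic}(1),(4),
\[
d_B(p',e^{hX}p'e^{-hX})\le h\|Xp'\|_2\le h\bigl(1+d_B(p,p')\bigr).
\]
The invariance of $\kappa$ and Lemma \ref{basic}(3) then give
\[
d_B(\varrho_0(p_h),\varrho_0(p))\le D\bigl(h(1+\varepsilon)+2\eta\bigr).
\]
Let $H\in N_{\mathsf h}$ with $|H|_{\varrho_0(p)}\le1$, and put $F(t)=\varrho_0(p_t)(H)$. For $0\le t\le h$ we have $\kappa(p_t,p')\le e^{\Lambda h}\kappa(p,p')$. So Lemma \ref{basic}(4) yields
\[
|F(h)-F(0)|\le D\bigl(h(1+\varepsilon)+2\eta\bigr)(1+e^{\Lambda h}).
\]
Since $\int\partial_t^2\kappa(p_t,p')\,dp'=0$ and $d_B(f(p'),\varrho_0(p))\le2\sqrt{2d}$, the same lemma yields
\[
|F''(t)|\le\Lambda e^{\Lambda h}\int\kappa(p,p')\,\bigl|f(p')(H)-\varrho_0(p)(H)\bigr|\,dp'\le4\sqrt{2d}\,\Lambda e^{\Lambda h}.
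\]
Use Taylor's formula, and choose first $h$ and then $\eta$ small in terms of $d$ and $\varepsilon$. This gives $|F'(0)|\le2D(1+2\varepsilon)$.

Now put $\varrho=\varrho_0+\mu1$, with $\mu>0$ and $\mu\tr1\le\varepsilon^2$. Then $d_B(\varrho(p),f(p))\le7\varepsilon$. By Lemma \ref{basic}(4), the support of $f(p)$ satisfies the hypothesis of Theorem \ref{poinc} with $\vartheta=49\varepsilon^2$. Next, $F'(0)=2\re\varrho(p)(L_p(v)H)$. Taking $H=L_p(v)/|L_p(v)|_{\varrho(p)}$ when $L_p(v)\ne0$, we find $\mathcal E\le D^2(1+2\varepsilon)^2$. Finally, by \eqref{far}, every pair of rank $s$ satisfies
\[
d_B(\varrho(p),\varrho(p^v))\ge\sqrt{2s}-2\eta-14\varepsilon\ge\sqrt{2s}\,(1-16\varepsilon).
\]
Theorem \ref{poinc} gives
\[
2(1-16\varepsilon)^2\le(1+\delta)D^2(1+2\varepsilon)^2+C\varepsilon^2 .
\]
As $2/(1+\delta)>2-2\delta$, a sufficiently small $\varepsilon$ proves the theorem.
\end{proof}

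\section{An embedding by ensembles}\label{upper}

Let $n\ge2$ and $1\le k\le n$. Let $\Omega$ be the set of pairs $(\lambda,P)$, where $\lambda>0$ carries Lebesgue measure and $P$ is a uniformly distributed projection of rank $k$ in $\mathbb C^n$. For a positive $n\times n$ matrix $\varrho$ define
\begin{equation}\label{ens}
f(\varrho)(\lambda,P)=\frac nk\,\psi_\lambda P\psi_\lambda,\qquad\psi_\lambda=\varrho(\varrho+\lambda)^{-1}.
\end{equation}
Since $\int_0^\infty\psi_\lambda^2\,d\lambda=\varrho$, one has $\int_\Omega f(\varrho)=\varrho$. Thus, for a density matrix $\varrho$, the function $f(\varrho)$ is a normal state of rank at most $k$ on $L^\infty(\Omega,M_n)$. The integration over $\lambda$ lets each spectral scale of $\varrho$ be treated separately, in the spirit of Connes' integration over spectral cutoffs \cite{Co}.

\begin{theorem}\label{ensemble}
For all positive $n\times n$ matrices $\varrho,\sigma$,
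\[
d_B(\varrho,\sigma)^2\le d_B(f(\varrho),f(\sigma))^2\le\Bigl(2-\frac{k}{24\,n}\Bigr)d_B(\varrho,\sigma)^2 .
\]
\end{theorem}

\begin{proof}
The first inequality is Lemma \ref{basic}(3). For the second we may assume, by Fatou's lemma, that $\varrho$ and $\sigma$ are invertible. Then $\sigma=A\varrho A$ for some invertible $A\ge0$. With $A_t=1-t+tA$, the curve $A_t\varrho A_t$, $0\le t\le1$, has constant Bures speed $d_B(\varrho,\sigma)$. From now on $\varrho$ denotes the moving point of this curve and $L$ its logarithmic derivative.

Put $\psi=\psi_\lambda$, $X=\psi'$ and $K=\frac i2[X,\psi]$. The matrix $K$ is hermitian with trace zero. Let the unitary $z(t)$ solve $z'=-iPKPz$ with $z(0)=1$. Then $\sqrt{n/k}\,\psi Pz$ implements \eqref{ens}, and its derivative has the norm $\sqrt{n/k}\,\|XP-i\psi PKP\|_2$. By Minkowski's integral inequality it suffices to prove that, at every $t$,
\begin{equation}\label{goal}
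\int_0^\infty\frac nk\,\E_P\|XP-i\psi PKP\|_2^2\,d\lambda\le\Bigl(2-\frac k{24\,n}\Bigr)|L|_\varrho^2 .
\end{equation}

By unitary invariance, $\E_P\,P\otimes P$ is a combination of the identity and the flip. Computing its coefficients from traces gives, since $\tr K=0$,
\[
\E_P\,PKP=aK,\qquad a=\frac{k(nk-1)}{n(n^2-1)} .
\]
We have $\re\tr(iX\psi K)=\tr K^2$. Since $\|\psi\|\le1$, we also have $\E_P\|\psi PKP\|_2^2\le a\tr K^2$. Hence the integrand in \eqref{goal} is at most
\[
\|X\|_2^2-\gamma\,\|[X,\psi]\|_2^2,\qquad\gamma=\frac{nk-1}{4(n^2-1)}\in\Bigl[\frac k{8n},\frac14\Bigr].
\]

Use an eigenbasis of $\varrho$, with eigenvalues $x_i$, and put $u=\lambda/((x+\lambda)(y+\lambda))$. For $(x,y)=(x_i,x_j)$ one has $X_{ij}=u\varrho'_{ij}$ and $|[X,\psi]_{ij}|=u|x-y|\,|X_{ij}|$. So the left side of \eqref{goal} is at most $\sum_{i,j}|\varrho'_{ij}|^2I(x_i,x_j)$, where
\[
I(x,y)=\int_0^\infty\bigl(u^2-\gamma(x-y)^2u^4\bigr)\,d\lambda .
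\]

We claim that $I(x,y)\le(1-\gamma/6)/(x+y)$. By homogeneity assume $x+y=1$. Then $u=\lambda/(\lambda^2+\lambda+xy)\le(1+\lambda)^{-1}$.

If $xy\le\frac18$, the integrand is at most $u^2-\frac\gamma2u^4$, which increases for $u\in[0,1]$. Substituting $(1+\lambda)^{-1}$ for $u$ gives $I\le1-\gamma/6$.

If $xy\ge\frac18$, then $u\le\frac{16}{17}(1+\lambda)^{-1}$ for $\lambda\le1$. So $I\le1-\frac{33}{578}<1-\frac1{24}\le1-\gamma/6$.

This proves the claim. Since $\sum_{i,j}|\varrho'_{ij}|^2/(x_i+x_j)=2|L|_\varrho^2$ and $\gamma/3\ge k/(24n)$, inequality \eqref{goal} follows.
\end{proof}

\section{Conclusions, examples and applications}

\subsection{Main results}
\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Theorem \ref{ensemble}. For the lower bound let $d=\lfloor n/2\rfloor\ge n/3$. If $2(k/d)^\alpha\le1$, apply Theorem \ref{lower} and regard $p/d$, for $p\in\mathcal X$, as an $n\times n$ density matrix. This gives $D^2\ge2-4(3k/n)^\alpha$. If $2(k/d)^\alpha>1$, this bound is negative and holds trivially.
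\end{proof}

\begin{proof}[Proof of Corollaries \ref{exact} and \ref{zeroone}]
Suppose that $M$ is not subhomogeneous. It then has an irreducible representation $\pi$ of dimension at least $n$. The density operators on an $n$-dimensional subspace define states of $M$. Their distances can be computed in $\pi(M)''$ \cite[Section 2.1]{A20}, so they form an isometric copy of $\St(M_n)$. If $M$ is a von Neumann algebra, it has a nonzero corner $M_n\otimes M_0$. The states $\varrho\otimes\omega$, with $\omega$ a fixed normal state of $M_0$, then form such a copy among the normal states.

This proves (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. If $M$ is subhomogeneous, its states have bounded rank, and Theorem \ref{main} with $n\to\infty$ excludes (3). The same limit gives the lower bound $\sqrt2$ in Corollary \ref{exact}.

For the upper bound, use \eqref{cone} in a standard form of $M^{**}$, and regard the Hilbert space as real. Assign to $\nu$ the standard Gaussian measure of this space shifted by $t\xi_\nu$. These measures are mutually equivalent, so they are states of one commutative algebra. Their squared distances are $2-2\exp(-t^2\|\xi_\nu-\xi_\varrho\|^2/8)$. Letting $t\to0$ gives $c(\St(M),1)\le\sqrt2$.
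\end{proof}

\subsection{Examples}
\begin{example}
Any two states can be purified without changing their distance. By Theorem \ref{main} with $k=1$, every simultaneous assignment of pure states to the $n\times n$ density matrices has squared distortion at least $2-Cn^{-\alpha}$. This holds in any ambient dimension, and the pure states need not be purifications.
\end{example}

\begin{example}
Let a channel $\Phi$ turn $l$ copies of a state into a $k$-level quantum system and a classical record of any size. The map $\varrho\mapsto\Phi(\varrho^{\otimes l})$ has values of rank at most $k$. So the lower bound in \eqref{bounds} applies, whatever $l$ is. For the Bures metric and distortion below $\sqrt2$, neither of the resources asked about in \cite{HMS} allows a reduction of the quantum dimension by more than a constant factor.
\end{example}

\begin{example}
On real covariance matrices, $d_B$ is the quadratic Wasserstein distance $W_2$ of the corresponding centred Gaussian measures \cite{BJL}. Consider a sliced approximation
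\[
\Bigl(\int W_2\bigl(F_\omega(\varrho),F_\omega(\sigma)\bigr)^2\,d\omega\Bigr)^{1/2},
\]
where the $F_\omega$ are arbitrary maps into $k\times k$ covariance matrices, integrable in $\omega$. Its distortion obeys the lower bound in \eqref{bounds}. For $k=o(n)$ it is asymptotically no better than $\|\varrho^{1/2}-\sigma^{1/2}\|_2$.
\end{example}

\begin{remark}
The two bounds in \eqref{bounds} have different exponents. The proof gives a very small $\alpha$, and we do not know whether $\alpha=1$ is possible. The set $\mathcal X$ is a net of $\G$ and is therefore large. The theorem does not determine the total dimension needed to embed a small number of states.
\end{remark}

\appendix
\section{An auxiliary estimate}

We keep the notation of Section \ref{grass} at a fixed point $p$, with $\varrho=\varrho(p)$ and $T_p=\mathbb R^{d\times d}$. For $A\in N_{\mathsf h}$ and $a>0$, let $\dist_a(A)$ be the $|\cdot|_\varrho$-distance from $A$ to the hermitian elements of norm at most $a$. The comparison of Haar and Gaussian matrices used below is a standard device; see \cite{MP}.

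\begin{lemma}\label{trunc}
Let $q\in N$ be a projection of rank at most $k$ that commutes with $\varrho$. Let $k\le s\le d$, and let $v$ be a uniformly distributed real partial isometry of rank $s$. For every linear map $Z:\mathbb R^{d\times d}\to N_{\mathsf h}$,
\[
\E\dist_a(Z(v))^2\le C\,\frac{s^2\|Z\|_\infty^2}{a^2}\,[Z]^2+2s\,\|Z\|_\infty^2\,\varrho(1-q).
\]
\end{lemma}

\begin{proof}
Write $Z=Z'+Z''$ with $Z''=(1-q)Z(1-q)$. By \eqref{iso},
\[
\E|Z''(v)|_\varrho^2\le s\|Z\|_\infty^2\,\varrho(1-q).
\]
Also $\|Z'\|_\infty\le2\|Z\|_\infty$ and $[Z']\le[Z]$. So it suffices to prove the bound without its last term when $(1-q)Z(1-q)=0$. Put $V=V(Z)$.

Let $\Gamma_1,\Gamma_2$ be independent standard Gaussian $d\times s$ matrices, with polar decompositions $\Gamma_i=U_i|\Gamma_i|$. The factors $U_i$ and $|\Gamma_i|$ are independent, and $U_1U_2^T$ is distributed as $v$. By invariance, $\E|\Gamma_i|=b\,1$ for a scalar $b$. We have $\E\tr|\Gamma_i|^2=ds$ and $\E\tr|\Gamma_i|^4=ds(d+s+1)\le3d^2s$, so H\"older's inequality gives $b^2\ge d/3$.

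The conditional expectation of $\Gamma_1\Gamma_2^T$ given $U_1,U_2$ is $b^2U_1U_2^T$. The function $\dist_a^2$ is convex, and spectral truncation gives $\dist_a(A)^2\le\varrho(A^4)/a^2$. By Jensen's inequality,
\begin{equation}\label{jensen}
\E\dist_a(Z(v))^2\le\frac{81}{a^2d^4}\,\E\,\varrho\bigl(Z(\Gamma_1\Gamma_2^T)^4\bigr).
\end{equation}

Now $Z(\Gamma_1\Gamma_2^T)$ is a sum of $s$ independent copies $A_i$ of $A=Z(gh^T)$, where $g,h$ are independent standard Gaussian vectors in $\mathbb R^d$. The variable $A$ is symmetric and $\E A^2=d^2V$. For $i\ne j$, each of the expectations of
\[
\varrho(A_i^2A_j^2),\qquad\varrho(A_iA_j^2A_i),\qquad\varrho(A_iA_jA_iA_j)
\]
has modulus at most $d^4\|V\|\varrho(V)$. For the third, use the Cauchy--Schwarz inequality and the bound for the second. Hence
\begin{equation}\label{fourth}
\E\,\varrho\bigl(Z(\Gamma_1\Gamma_2^T)^4\bigr)\le3s^2d^4\|V\|\varrho(V)+s\,\E\,\varrho(A^4).
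\end{equation}

To bound the last term, work in one block of $N$. Since $(1-q)A(1-q)=0$, we have $\|A\|^2\le\|A\|_2^2\le2\|Aq\|_2^2$. For a vector $x$ this gives
\[
\langle A^4x,x\rangle\le2\|Aq\|_2^2\,\|Ax\|^2 .
\]
Both factors are sums of squares of real bilinear forms in $(g,h)$. Such a form $Q$ satisfies $\E Q^4\le9(\E Q^2)^2$. By the Cauchy--Schwarz inequality, the expectation of the product is therefore at most $9$ times the product of the expectations. As $\E\|Aq\|_2^2=d^2\tr qVq\le kd^2\|V\|$, we obtain
\[
\E A^4\le18\,k\,d^4\|V\|\,V .
\]
Since $k\le s$, the right side of \eqref{fourth} is at most $21s^2d^4\|V\|\varrho(V)$. Insert this in \eqref{jensen}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A92} P.~M. Alberti, A study on the geometry of pairs of positive linear forms, algebraic transition probability and geometrical phase over non-commutative operator algebras (I), (II), \emph{Z. Anal. Anwend.} 11 (1992).
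\bibitem{A20} P.~M. Alberti, Bures geometry on ${\mathsf C}^*$-algebraic state spaces, arXiv preprint, March 2020.
\bibitem{AY} H. Araki and S. Yamagami, An inequality for Hilbert--Schmidt norm, \emph{Comm. Math. Phys.} 81 (1981), 89--96.
\bibitem{BD} R. Bhatia and C. Davis, More matrix forms of the arithmetic-geometric mean inequality, \emph{SIAM J. Matrix Anal. Appl.} 14 (1993), 132--136.
\bibitem{BJL} R. Bhatia, T. Jain and Y. Lim, On the Bures--Wasserstein distance between positive definite matrices, \emph{Expo. Math.} 37 (2019), 165--191.
\bibitem{BDMQV} B. Blum-Smith, H. Derksen, D.~G. Mixon, Y. Qaddura and B. Vose, Estimating the Euclidean distortion of an orbit space, arXiv:2506.04425.
\bibitem{Bo} J. Bourgain, Remarks on the extension of Lipschitz maps defined on discrete sets and uniform homeomorphisms, \emph{Lecture Notes in Math.} 1267 (1987), 157--167.
\bibitem{Bu} D. Bures, An extension of Kakutani's theorem on infinite product measures to the tensor product of semifinite $w^*$-algebras, \emph{Trans. Amer. Math. Soc.} 135 (1969), 199--212.
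\bibitem{CIM} J. Cahill, J.~W. Iverson and D.~G. Mixon, Towards a bilipschitz invariant theory, \emph{Appl. Comput. Harmon. Anal.} 72 (2024).
\bibitem{Co} A. Connes, Classification of injective factors, \emph{Ann. of Math.} 104 (1976), 73--115.
\bibitem{FC} C.~A. Fuchs and C.~M. Caves, Mathematical techniques for quantum communication theory, \emph{Open Syst. Inf. Dyn.} 3 (1995), 345--356.
\bibitem{HMS} A.~W. Harrow, A. Montanaro and A.~J. Short, Limitations on quantum dimensionality reduction, arXiv:1012.2262.
\bibitem{MP} M.~B. Marcus and G. Pisier, \emph{Random Fourier Series with Applications to Harmonic Analysis}, Princeton University Press, 1981.
\bibitem{NPS} A. Naor, G. Pisier and G. Schechtman, Impossibility of dimension reduction in the nuclear norm, \emph{Discrete Comput. Geom.} 63 (2020), 319--345.
\bibitem{Ra} G.~A. Raggio, Comparison of Uhlmann's transition probability with the one induced by the natural positive cone of von Neumann algebras in standard form, \emph{Lett. Math. Phys.} 6 (1982), 233--236.
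\bibitem{RV} O. Regev and T. Vidick, Bounds on dimension reduction in the nuclear norm, arXiv:1901.09480.
\bibitem{U76} A. Uhlmann, The ``transition probability'' in the state space of a $^*$-algebra, \emph{Rep. Math. Phys.} 9 (1976), 273--279.
\bibitem{U86} A. Uhlmann, Parallel transport and ``quantum holonomy'' along density operators, \emph{Rep. Math. Phys.} 24 (1986), 229--240.
\end{thebibliography}
\end{document}
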